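\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem*{thD}{Theorem D}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title[Sharp ranges for multipliers of bounded $q$-variation]
{Sharp ranges for Fourier multipliers of bounded $q$-variation on weighted $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask for which $q$ all functions of uniformly bounded $q$-variation on the dyadic intervals are Fourier multipliers on $L^p(\R,w)$. For $p\geq2$ and each individual weight $w\in A_{p/2}$ we find the critical $q$. It is the reciprocal of the best exponent in a weighted Nikolskii inequality for trigonometric polynomials with $n$ terms, and it is not determined by the reverse H\"older exponent of $w$. For an arbitrary $A_p$ weight we find it up to a factor of two. We also determine all classes $A_r\cap RH_s$ on which the multiplier theorem holds. At the endpoint $|\frac1p-\frac12|=\frac1q$ we prove a weighted restricted weak type estimate and show that it is optimal in the Lorentz scale. Finally, a multiplier of bounded $2$-variation need not map $H^1$ into weak $L^1$.
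\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $1\le q<\infty$. The $q$-variation $\Var_q(m;I)$ of a function $m$ on an interval $I$ is the supremum of $(\sum_j|m(t_{j+1})-m(t_j)|^q)^{1/q}$ over finite increasing sequences in $I$, and $\|m\|_{V_q(I)}:=\sup_I|m|+\Var_q(m;I)$. With $\cD:=\{\pm(2^k,2^{k+1}]:k\in\Z\}$, the space $V_q(\cD)$ is defined by the norm $\sup_{I\in\cD}\|m\|_{V_q(I)}$. For $1<p<\infty$ and a Muckenhoupt weight $w\in A_p$, let $M_p(\R,w)$ be the space of bounded symbols $m$ for which $T_mf:=(m\widehat f)^\vee$ is bounded on $L^p(w)$. Our subject is the inclusion
\begin{equation}\label{incl}
V_q(\cD)\subset M_p(\R,w).
\end{equation}

We write $e(t):=e^{2\pi it}$, $\langle h\rangle_Q:=|Q|^{-1}\int_Qh$, and $\sigma:=w^{1-p'}$. A weight is in $RH_s$ if $\langle w^s\rangle_Q^{1/s}\le C\langle w\rangle_Q$ for all bounded intervals $Q$, with the essential supremum on the left if $s=\infty$. Put $s_w:=\sup\{s:w\in RH_s\}$.

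For a bounded interval $Q$ and $n\in\N$, let $\cP_n(Q)$ consist of the finite sequences $P=(P_\nu)$ of trigonometric polynomials
$$P_\nu(x)=\sum_{k\in\Lambda_\nu}a_{\nu,k}\,e(kx/|Q|),\qquad \Lambda_\nu\subset\Z,\quad \#\Lambda_\nu\le n,\quad \sum_{\nu,k}|a_{\nu,k}|^2\le1 .$$
Then $|P|:=(\sum_\nu|P_\nu|^2)^{1/2}$ satisfies
\begin{equation}\label{triv}
\langle|P|^2\rangle_Q\le1,\qquad |P|\le n^{1/2}.
\end{equation}
Define the weighted Nikolskii constants and their exponent by
$$N_p(w;n):=\sup_Q\sup_{P\in\cP_n(Q)}\Big(\frac1{w(Q)}\int_Q|P|^pw\Big)^{1/p},\qquad
\theta_p(w):=\limsup_{n\to\infty}\frac{\log N_p(w;n)}{\log n}.$$
Thus $0\le\theta_p(w)\le\frac12$. For $p\ge2$, the triangle inequality in $L^{p/2}(w)$ shows that single polynomials give the same constants.

Our main result describes \eqref{incl} in terms of these exponents.

\begin{thA}
Let $1<p<\infty$, $1\le q<\infty$ and $w\in A_p$.

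$(i)$ If $\theta_p(w)+\theta_{p'}(\sigma)<1/q$, then \eqref{incl} holds.

$(ii)$ If \eqref{incl} holds, then $\max\{\theta_p(w),\theta_{p'}(\sigma)\}\le1/q$.

$(iii)$ If $p\ge2$ and $w\in A_{p/2}$, then $\theta_{p'}(\sigma)=0$. Hence \eqref{incl} holds for every $q<1/\theta_p(w)$ and fails for every $q>1/\theta_p(w)$.
\end{thA}

Let us compare this with earlier work. Kurtz \cite{Ku} proved \eqref{incl} for $q=1$ and all $w\in A_p$. Coifman, Rubio de Francia and Semmes \cite{CRS} proved it for $w=1$ and $|\frac1p-\frac12|<\frac1q$. Berkson and Gillespie \cite{BG} showed that for $p\ge2$ and $w\in A_{p/2}$ it holds for some $q>2$ depending on $w$. The closest results to ours are two theorems of Kr\'ol.

\begin{theorem}[{\cite[Theorem A]{Kr14}}]\label{krol}
The inclusion \eqref{incl} holds if $1<q\le2$, $p\ge q$ and $w\in A_{p/q}$. It also holds if $q>2$, $p\ge2$, $w\in A_{p/2}$ and $\frac12-\frac1{ps_w'}<\frac1q$.
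\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{Kr26}}]\label{power}
For $q>1$ and $w=|x|^\gamma\in A_p$, the inclusion \eqref{incl} holds if and only if
$\max\{|\frac1p-\frac12|,\,|\frac{1+\gamma}p-\frac12|,\,\frac{|\gamma|}p\}<\frac1q$.
\end{theorem}

The paper \cite{Kr26} also treats partitions other than $\cD$, and operator-valued versions of Theorem \ref{krol} are given in \cite{ALV,DLV}.

Theorem A$(iii)$ identifies the best Berkson--Gillespie exponent of every weight in their class. One always has $\theta_p(w)\le\frac12-\frac1{ps_w'}$ for $p\geq2$ (Lemma \ref{theta}), and the inequality can be strict. In Section 5 we construct two equimeasurable $A_1$ weights with the same $s_w$, as close to $1$ as we wish. For the first, \eqref{incl} holds with $p=2$ and all $q<8/3$, although Theorem \ref{krol} gives only $q<2s_w$. For the second it fails for $q$ slightly larger than $2$.

For whole classes of weights we obtain the complete range.

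\begin{thB}
Let $1<p<\infty$, $1\le q<\infty$ and $1\le p_-\le p\le p_+\le\infty$. The inclusion \eqref{incl} holds for every $w\in A_{p/p_-}\cap RH_{(p_+/p)'}$ if and only if
\begin{equation}\label{range}
\Big(\frac1{p_-}-\frac12\Big)_++\Big(\frac12-\frac1{p_+}\Big)_+\le\frac1q
\qquad\text{and}\qquad\Big|\frac1p-\frac12\Big|<\frac1q .
\end{equation}
\end{thB}

The two parts of Theorem \ref{krol} are the cases $(p_-,p_+)=(q,\infty)$ and $(p_-,p_+)=(2,(\frac12-\frac1q)^{-1})$. The sufficiency of \eqref{range} is close to what one gets from that theorem by duality, interpolation and extrapolation; here it is a corollary of Theorem A. Applied to $|x|^\gamma$, Theorem B gives the sufficiency in Theorem \ref{power}. In view of the necessity there, the sum in Theorem A$(i)$ cannot be replaced by the maximum.

Next consider the case in which only the second condition in \eqref{range} fails. Tao and Wright \cite{TW} proved that $T_m:H^1\to L^{1,\infty}$ for $m\in V_q(\cD)$, $q<2$. They left open the endpoint behaviour for $q\ge2$, with symbols that are H\"older continuous of order $\frac12$ as a model case for $q=2$; see \cite[Section 8]{TW}.

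\begin{thC}
$(i)$ Let $q>2$ and $|\frac1p-\frac12|=\frac1q$. Let $w\in A_1\cap RH_{(2/p)'}$ if $p<2$, and $w\in A_{p/2}\cap RH_\infty$ if $p>2$. Then $T_m:L^{p,1}(w)\to L^{p,\infty}(w)$ for every $m\in V_q(\cD)$.

$(ii)$ For each $q>2$ there is $m\in V_q(\R)$, H\"older continuous of order $\frac1q$, with the following property. If $|\frac1p-\frac12|=\frac1q$, $1\le r,s\le\infty$ and $T_m:L^{p,r}(\R)\to L^{p,s}(\R)$ is bounded, then $r=1$ and $s=\infty$.

$(iii)$ There is $m\in V_2(\R)$, H\"older continuous of order $\frac12$, such that $T_m$ is not bounded from $H^1(\R)$ to $L^{1,\infty}(\R)$. In particular, $T_m$ is not of weak type $(1,1)$.
\end{thC}

All positive results come from one estimate for step functions. Put
$$[f]_{Q,n}:=\sup_{P\in\cP_n(Q)}\langle|f|\,|P|\rangle_Q,\qquad \cM_nf(x):=\sup_{Q\ni x}[f]_{Q,n},$$
the last supremum being over bounded open intervals. If $M$ is the Hardy--Littlewood maximal operator, then \eqref{triv} gives
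\begin{equation}\label{Mn}
Mf\le\cM_nf\le\min\{n^{1/2}Mf,\ (M|f|^2)^{1/2}\}.
\end{equation}
Let $\cE_n$ be the set of functions $m$ with $|m|\le1$ such that each $I\in\cD$ is a union of at most $n$ intervals on which $m$ is constant.

\begin{thD}
For $1<p<\infty$ and $w\in A_p$ there is $C=C(p,w)$ such that for all $n$ and all $m\in\cE_n$
$$\|T_m\|_{L^p(w)}\le C\,\|\cM_n\|_{L^p(w)}\|\cM_n\|_{L^{p'}(\sigma)}.$$
\end{thD}

The proof refines the sharp function estimate of Rubio de Francia \cite{RdF}, with $\cM_n$ in place of $(M|f|^2)^{1/2}$. Its local part follows the pattern of the Fefferman--Stein estimate of the area integral by the maximal function \cite{FS}. It also uses the idea behind the multi-frequency Calder\'on--Zygmund decomposition of Nazarov, Oberlin and Thiele \cite{NOT}. Weighted bounds that grow like a power of the number of frequencies were obtained by Bernicot \cite{Be}. Unweighted inequalities for polynomials with spectrum in a fixed singular set are used to control multipliers in \cite{BCD}. Rubio de Francia's conjectured $L^2(w)$ bound for $w\in A_1$, recently disproved in \cite{SS,Kr26b}, is not needed.

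Two questions about individual weights are not settled here. Theorem A$(iii)$ does not decide the single value $q=1/\theta_p(w)$. Also, when $\theta_p(w)$ and $\theta_{p'}(\sigma)$ are both positive, Theorem A locates the critical $q$ only up to a factor of two.

Theorem D is proved in Section 2 and applied in Section 3. The last two sections contain the examples. We use the basic theory of weights \cite{GR} freely, in particular the facts that $A_r$ $(r>1)$ and $RH_s$ $(s<\infty)$ are open conditions on the index.

\section{Proof of Theorem D}

In this section functions $f=(f_\nu)$ take values in a finite-dimensional space $\ell^2$. Implicit constants do not depend on $n$, on the dimension, or on the families of intervals. For an interval $J$ we denote by $c_J$ its centre, by $tJ$ its concentric dilate, and by $S_J$ the multiplier with symbol $\one_J$.

If $\Omega\subsetneq\R$ is open, its Whitney intervals are the maximal intervals $J$ of the form $2^j[l,l+1)$ with $3J\subset\Omega$. They partition $\Omega$, and
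\begin{equation}\label{whit}
|J|\le\dist(J,\R\setminus\Omega)\le3|J|.
\end{equation}
For each $\nu$ take at most $n$ disjoint bounded open intervals. Let $\Xi_\nu$ be the set of their endpoints, and let $\cW_\nu$ be a finite family of Whitney intervals of these intervals. By \eqref{whit},
\begin{equation}\label{geom}
|J|/2\le\dist(\xi,\Xi_\nu)\le5|J|\qquad(J\in\cW_\nu,\ \xi\in2J).
\end{equation}
Hence the intervals $2J$, $J\in\cW_\nu$, have bounded overlap, and at most $20n$ of them have any given length.

Fix Schwartz functions $\phi$ and $\psi\ge0$ such that
$$\one_{[-\frac12,\frac12]}\le\widehat\phi\le\one_{[-\frac34,\frac34]},\qquad
\psi\ge1\ \text{on }[-\tfrac12,\tfrac12],\qquad\supp\widehat\psi\subset[-\tfrac14,\tfrac14].$$
Put $\phi_J(x):=e(c_Jx)|J|\phi(|J|x)$, $\psi_Q(x):=\psi((x-c_Q)/|Q|)$, and
$$Gf:=\Big(\sum_\nu\sum_{J\in\cW_\nu}|\phi_J*f_\nu|^2\Big)^{1/2}.$$
By the bounded overlap, $\|Gf\|_2\lesssim\|f\|_2$. Let $M^\sharp$ be the sharp maximal operator.

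\begin{proposition}\label{sharp}
If $f$ is bounded and has compact support, then $M^\sharp(Gf)\lesssim M(\cM_nf)$.
\end{proposition}

We need two lemmas.

\begin{lemma}\label{restr}
Let $f$ be supported in $Q$, and let $A\ge1$.

$(i)$ If $\Lambda_\nu\subset\Z$, $\#\Lambda_\nu\le An$ and $t\in\R$, then
$$\sum_\nu\sum_{k\in\Lambda_\nu}|\widehat{f_\nu}(t+k/|Q|)|^2\le C_A|Q|^2[f]_{Q,n}^2 .$$

$(ii)$ If each $U_\nu$ is a union of at most $An$ intervals of length at most $A/|Q|$, then $\sum_\nu\int_{U_\nu}|\widehat{f_\nu}|^2\le C_A|Q|\,[f]_{Q,n}^2$.
\end{lemma}

\begin{proof}
In $(i)$, by splitting the sets we may assume $\#\Lambda_\nu\le n$. For $P\in\cP_n(Q)$ with coefficients $a_{\nu,k}$,
$$\Big|\sum_{\nu,k}\overline{a_{\nu,k}}\,\widehat{f_\nu}(t+k/|Q|)\Big|
=\Big|\int_Qe(-tx)\sum_\nu f_\nu\overline{P_\nu}\,dx\Big|\le|Q|\,[f]_{Q,n},$$
and $(i)$ follows by duality. For $(ii)$, apply $(i)$ to the sets $\{k:t+k/|Q|\in U_\nu\}$ and integrate over $0\le t<1/|Q|$.
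\end{proof}

For $\delta\in2^\Z$ let $\Gamma_\delta f(x)$ be the vector with components $e(-c_Jx)\,\phi_J*f_\nu(x)$, where $J\in\cW_\nu$ and $|J|=\delta$. Thus $(Gf)^2=\sum_\delta|\Gamma_\delta f|^2$.

\begin{lemma}\label{scale}
Let $f$ be supported in an interval $Q$ with $|Q|\in2^\Z$.

$(i)$ If $\delta|Q|\ge1$, then
$$|\Gamma_\delta f(x)|+\delta^{-1}|(\Gamma_\delta f)'(x)|\lesssim\delta|Q|\,\big(1+\delta\dist(x,\supp f)\big)^{-3}[f]_{Q,n}.$$

$(ii)$ If $\delta|Q|\le1$, then $|(\Gamma_\delta f)'(x)|\lesssim\delta\,[f]_{Q,n}$.
\end{lemma}

\begin{proof}
$(i)$ The components of $\Gamma_\delta f(x)$ are $\delta\widehat{F_\nu}(c_J)$, where $F(y):=\phi(\delta(x-y))f(y)$. We have $|F|\lesssim(1+\delta\dist(x,\supp f))^{-3}|f|$ and $c_J\in\delta/2+|Q|^{-1}\Z$, so Lemma \ref{restr}$(i)$ applies. For the derivative replace $\phi$ by $\delta\phi'$.

$(ii)$ The components of $(\Gamma_\delta f)'(x)$ are
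$$2\pi i\int(\xi-c_J)\widehat{\phi_J}(\xi)\widehat{f_\nu}(\xi)\,e((\xi-c_J)x)\,d\xi .$$
Their moduli are at most $C\delta^{3/2}\|\widehat{f_\nu}\|_{L^2(2J)}$. By Lemma \ref{restr}$(ii)$, the $\ell^2$ norm is at most $C\delta^{3/2}|Q|^{1/2}[f]_{Q,n}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{sharp}]
It suffices to bound the mean oscillation of $Gf$ on an interval $Q$ with $|Q|\in2^\Z$ by $C\langle\cM_nf\rangle_{6Q}$. Put $g:=f\one_{2Q}$.

\emph{The part outside $2Q$.} For $s\ge1$ let $f^s:=f\one_{2^{s+1}Q\setminus2^sQ}$ and $h_s:=2^{s+1}|Q|$. Then $[f^s]_{2^{s+1}Q,n}\le\inf_Q\cM_nf$ and $\dist(Q,\supp f^s)\ge h_s/8$. By Lemma \ref{scale}, for $x\in Q$,
$$\sum_\delta|(\Gamma_\delta f^s)'(x)|\lesssim\inf_Q\cM_nf\,\sum_\delta\delta\min\{1,(\delta h_s)^{-2}\}\lesssim h_s^{-1}\inf_Q\cM_nf .$$
Summing over $s$, we see that the oscillation of $G(f-g)$ on $Q$ is at most $C\inf_Q\cM_nf$. It remains to prove
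\begin{equation}\label{loc}
\int_QGg\lesssim\int_{6Q}\cM_nf .
\end{equation}

\emph{The local part.} For $\lambda>0$ consider the open set $\Omega:=\{\cM_nf>\lambda\}$. We claim that
\begin{equation}\label{claim}
\int_{Q\setminus\Omega}(Gg)^2\lesssim\int_{6Q}\min\{\cM_nf,\lambda\}^2 .
\end{equation}
Granting this, Chebyshev's inequality gives
$$|\{x\in Q:Gg>\lambda\}|\lesssim\lambda^{-2}\int_{6Q}\min\{\cM_nf,\lambda\}^2,$$
and \eqref{loc} follows because $\int_0^\infty\lambda^{-2}\min\{a,\lambda\}^2d\lambda=2a$.

To prove \eqref{claim} we may assume $Q\not\subset\Omega$. Let $R$ run over the Whitney intervals of $\Omega$ that meet $2Q$, and let $E$ be their union. By \eqref{whit}, $E\subset6Q$ and the interior of $8R$ meets $\R\setminus\Omega$. Hence $[f]_{8R,n}\le\lambda$. Write $g=g_0+\sum_Rg_R$, where $g_R:=g\one_R$. Since $|g_0|\le\min\{\cM_nf,\lambda\}\one_{2Q}$ a.e., the $L^2$ bound for $G$ takes care of $g_0$. Also $\lambda^2|E|$ is at most the right side of \eqref{claim}. So it is enough to show that
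\begin{equation}\label{bad}
\Big\|G\Big(\sum_Rg_R\Big)\Big\|_{L^2(\R\setminus\Omega)}\lesssim\lambda|E|^{1/2}.
\end{equation}
We split each sum $\sum_R\phi_J*g_{R,\nu}$ according to whether $|J||R|\ge1$ or $|J||R|<1$.

If $x\notin\Omega$, then $\dist(x,R)\ge|R|$. Lemma \ref{scale}$(i)$, applied on $8R$, gives
$$\sum_{\delta\ge1/|R|}|\Gamma_\delta g_R(x)|\lesssim\lambda\Big(\frac{|R|}{\dist(x,R)}\Big)^3\lesssim\lambda\,(M\one_R(x))^2 .$$
By the boundedness of $M$ on $L^4(\ell^2)$, we have $\|\sum_R(M\one_R)^2\|_2\lesssim|E|^{1/2}$. This settles the terms with $|J||R|\ge1$.

For the other terms we use duality. Let $h=(h_{\nu,J})$ have norm one in $L^2(\ell^2)$, and put
$$v_{\nu,J}:=\phi_J*h_{\nu,J},\qquad u_\nu:=\sum_{J\in\cW_\nu}v_{\nu,J},\qquad u^R_\nu:=\sum_{J\in\cW_\nu,\ |J||R|<1}v_{\nu,J}.$$
We have to estimate $\sum_R\langle g_R,u^R\rangle$. By the bounded overlap, $F:=|u|^2+|v|^2$ satisfies $\|F\|_1\lesssim1$.

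By \eqref{geom}, the spectrum of $\psi_Ru_\nu^R$ lies within distance $6/|R|$ of $\Xi_\nu$. So Plancherel's theorem and Lemma \ref{restr}$(ii)$ on $8R$ give
$$|\langle g_R,u^R\rangle|=|\langle g_R/\psi_R,\psi_Ru^R\rangle|\lesssim\lambda|R|^{1/2}\|\psi_Ru^R\|_2 .$$
If $|J||R|\ge1$, the spectrum of $\psi_Rv_{\nu,J}$ lies in $2J$. Hence $\|\psi_R(u-u^R)\|_2\lesssim\|\psi_Rv\|_2$, and therefore
$$\|\psi_Ru^R\|_2^2\lesssim\int\psi_R^2F\lesssim|R|\inf_RMF .$$
By Kolmogorov's inequality,
$$\sum_R|\langle g_R,u^R\rangle|\lesssim\lambda\int_E(MF)^{1/2}\lesssim\lambda|E|^{1/2}.$$
This proves \eqref{bad}.
\end{proof}

\begin{proof}[\bf Proof of Theorem D]
For $w\in A_p$ the Fefferman--Stein inequality $\|F\|_{p,w}\lesssim\|M^\sharp F\|_{p,w}$ holds for $F\in L^p\cap L^p(w)$; see \cite[Chapter IV]{GR}. With Proposition \ref{sharp} it gives
\begin{equation}\label{Gw}
\|Gf\|_{p,w}\le C_{p,w}\|\cM_n\|_{L^p(w)}\|f\|_{p,w}
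\end{equation}
for bounded $f$ with compact support. The families $\cW_\nu$ are finite, so $Gf$ is dominated by a multiple of $Mf$. Thus \eqref{Gw} extends to $L^p(w;\ell^2)$ by density.

Let $m\in\cE_n$, and let $f,g$ be scalar Schwartz functions. Take finitely many distinct $I_\nu\in\cD$. Form $\cW_\nu$ from the interiors of the intervals of constancy of $m$ in $I_\nu$, and let $m_J$ be the value of $m$ on $J$. Put $\mathbf f:=(S_{I_\nu}f)$ and $\mathbf g:=(S_{I_\nu}g)$. By Plancherel's theorem, $\langle T_mf,g\rangle$ is a limit of sums of the form
$$\sum_\nu\sum_{J\in\cW_\nu}m_J\big\langle S_J(\phi_J*\mathbf f_\nu),\phi_J*\mathbf g_\nu\big\rangle .$$
Each $S_J$ is a combination of two modulated Hilbert transforms, so $(h_J)\mapsto(S_Jh_J)$ is bounded on $L^p(w;\ell^2)$. The sum is therefore at most $C\|G\mathbf f\|_{p,w}\|G\mathbf g\|_{p',\sigma}$ in modulus. Now apply \eqref{Gw} in both spaces, and use the weighted Littlewood--Paley inequalities $\|\mathbf f\|_{p,w}\lesssim\|f\|_{p,w}$ and $\|\mathbf g\|_{p',\sigma}\lesssim\|g\|_{p',\sigma}$ from \cite[Theorem 1]{Ku}.
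\end{proof}

\section{Proofs of Theorems A, B and C$(i)$}

From now on constants may depend on the exponents and on the weight. The first lemma is the decomposition behind \cite[Lemme 2]{CRS}.

\begin{lemma}\label{dec}
If $\|m\|_{V_q(\cD)}\le1$, then $m=4\sum_{k\ge0}2^{-k/q}m_k$ on $\R\setminus\{0\}$, with $m_k\in\cE_{2^{k+1}}$.
\end{lemma}

\begin{proof}
On $I\in\cD$ let $v(x):=\Var_q(m;I\cap(-\infty,x])^q$. Then $0\le v\le1$, and $|m(y)-m(x)|^q\le v(y)-v(x)$ for $x<y$. The sets $\{j2^{-k}\le v<(j+1)2^{-k}\}$, $0\le j\le2^k$, are intervals, and these partitions of $I$ are nested. On each nonempty one let $\mu_k$ be constant and equal to one of the values of $m$ there. Then $|m-\mu_k|\le2^{-k/q}$. Take $m_k:=\frac14\,2^{k/q}(\mu_k-\mu_{k-1})$, where $\mu_{-1}:=0$.
\end{proof}

\begin{lemma}\label{max}
Let $1<p<\infty$ and $w\in A_p$.

$(i)$ For every $\epsilon>0$, $\|\cM_n\|_{L^p(w)}\le C_\epsilon\,n^{\theta_{p'}(\sigma)+\epsilon}$.

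$(ii)$ If $p<2$ and $w\in A_1$, then $\|\cM_n\|_{L^p(w)}\lesssim n^{1/p-1/2}$.

$(iii)$ If $p>2$ and $w\in A_{p/2}$, then $\|\cM_n\|_{L^p(w)}\lesssim1$.
\end{lemma}

\begin{proof}
$(i)$ Let $t>p'$ and $B:=n^{(1-p'/t)/2}N_{p'}(\sigma;n)$. By \eqref{triv}, $\int_Q|P|^t\sigma\le B^t\sigma(Q)$ for $P\in\cP_n(Q)$. Let $M^\sigma$ be the maximal operator with respect to $\sigma\,dx$, and put $F:=(M^\sigma|f/\sigma|^{t'})^{1/t'}$. H\"older's inequality for this measure gives
$$[f]_{Q,n}\le B\,\langle\sigma\rangle_Q\inf_QF\le B\,\langle\sigma F\rangle_Q .$$
Since $\sigma^pw=\sigma$ and $t'<p$,
$$\|\cM_nf\|_{p,w}\le B\|M(\sigma F)\|_{p,w}\lesssim B\|F\|_{p,\sigma}\lesssim B\|f/\sigma\|_{p,\sigma}=B\|f\|_{p,w}.$$
Take $t$ close to $p'$.

$(ii)$ By \eqref{Mn}, with respect to $w\,dx$ the operator $\cM_n$ has weak type $(1,1)$ with constant $Cn^{1/2}$ and weak type $(2,2)$ with constant $C$. Apply the Marcinkiewicz interpolation theorem.

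$(iii)$ This is immediate from \eqref{Mn}.
\end{proof}

\begin{lemma}\label{theta}
Let $1<p<\infty$, $1\le p_-\le p\le p_+\le\infty$ and $w\in A_{p/p_-}\cap RH_{(p_+/p)'}$. Then
$$\theta_p(w)\le\Big(\frac12-\frac1{p_+}\Big)_+,\qquad\theta_{p'}(\sigma)\le\Big(\frac1{p_-}-\frac12\Big)_+ .$$
\end{lemma}

\begin{proof}
By H\"older's inequality, the reverse H\"older condition and \eqref{triv},
$$\Big(\frac1{w(Q)}\int_Q|P|^pw\Big)^{1/p}\lesssim\langle|P|^{p_+}\rangle_Q^{1/p_+}\le n^{(1/2-1/p_+)_+}.$$
Next put $s:=(p_-'/p')'=(p-1)/(p/p_--1)$. The $A_{p/p_-}$ condition says that $\langle\sigma^s\rangle_Q^{1/s}\lesssim\langle w\rangle_Q^{1-p'}$, and the right side is at most $\langle\sigma\rangle_Q$ by Jensen's inequality. So $\sigma\in RH_s$, and the first estimate applies to $(\sigma,p',p_-')$.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
$(i)$ By Theorem D and Lemma \ref{max}$(i)$, the functions $m_k$ of Lemma \ref{dec} satisfy
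$$\|T_{m_k}\|_{L^p(w)}\le C_\epsilon\,2^{k(\theta_p(w)+\theta_{p'}(\sigma)+2\epsilon)}.$$
For small $\epsilon$ the series in that lemma converges in $M_p(\R,w)$.

$(ii)$ By the closed graph theorem the inclusion \eqref{incl} is bounded. Fix $Q$ and $P\in\cP_n(Q)$. Choose integers $\tau_\nu$ such that, for each $\nu$, the intervals
$$J_{\nu,k}:=|Q|^{-1}\big(\tau_\nu+k+[-\tfrac12,\tfrac12)\big),\qquad k\in\Lambda_\nu,$$
lie in one member of $\cD$, with different members for different $\nu$. For independent random signs $\varepsilon_\nu$, $\varepsilon_{\nu,k}$ put
$$m:=\sum_{\nu,k}\varepsilon_\nu\varepsilon_{\nu,k}\one_{J_{\nu,k}},\qquad
f(x):=\psi_Q(x)\sum_{\nu,k}\varepsilon_{\nu,k}\,a_{\nu,k}\,e\big((\tau_\nu+k)x/|Q|\big).$$
Then $\|m\|_{V_q(\cD)}\lesssim n^{1/q}$ and $T_mf(x)=\psi_Q(x)\sum_\nu\varepsilon_\nu e(\tau_\nu x/|Q|)P_\nu(x)$. Average the inequality $\|T_mf\|^p_{p,w}\lesssim n^{p/q}\|f\|^p_{p,w}$ over the signs. Khintchine's inequality and the doubling property of $w$ give
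$$\int_Q|P|^pw\lesssim n^{p/q}\int\psi_Q^p\,w\lesssim n^{p/q}w(Q).$$
Thus $\theta_p(w)\le1/q$. Since $T_m^*=T_{\overline m}$, the inclusion \eqref{incl} also holds for $(p',\sigma)$, and so $\theta_{p'}(\sigma)\le1/q$.

$(iii)$ Apply Lemma \ref{theta} with $p_-=2$ and $p_+=\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
Put $\alpha:=(\frac1{p_-}-\frac12)_+$ and $\beta:=(\frac12-\frac1{p_+})_+$.

Assume \eqref{range}, and let $w$ be in the class. If $\alpha+\beta=|\frac1p-\frac12|$, then $\alpha+\beta<\frac1q$. Otherwise, either $\alpha>0$ and $p_-<p$, or $\beta>0$ and $p_+>p$. By openness we can then raise $p_-$, or lower $p_+$, with $w$ remaining in the class, and this strictly decreases $\alpha+\beta$. In all cases Lemma \ref{theta} gives $\theta_p(w)+\theta_{p'}(\sigma)<\frac1q$, and Theorem A$(i)$ applies.

Conversely, assume \eqref{incl} for all weights in the class. For $0<\epsilon<1$ let
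$$w:=|x-1|^{-a}|x|^b,\qquad a:=(1-\epsilon)\Big(1-\frac p{p_+}\Big),\quad b:=(1-\epsilon)\Big(\frac p{p_-}-1\Big).$$
This weight has the form $u^{1-p/p_+}v^{1-p/p_-}$ with $u,v\in A_1$, so it belongs to the class. Test $N_p(w;n)$ on $[\frac12,\frac32]$, and $N_{p'}(\sigma;n)$ on $[-\frac12,\frac12]$, with the polynomial $n^{-1/2}\sum_{k=1}^ne(kx)$. Its modulus is at least $cn^{1/2}$ within distance $1/(2n)$ of the integers. By Theorem A$(ii)$,
$$\frac12-\frac{1-a}p\le\frac1q,\qquad\frac{1+b}p-\frac12\le\frac1q .$$

Next let $n=2^j$, $j\geq1$, and $m(\xi):=e(-\xi)\one_{(n,2n]}(\xi)$, so that $\|m\|_{V_q(\cD)}\lesssim n^{1/q}$. Let $f(x):=\eta(nx)$ with $0\ne\widehat\eta\in C_c^\infty(1,2)$. Then $T_mf=f(\cdot-1)$, $\|f\|_{p,w}^p\lesssim n^{-1-b}$ and $\|T_mf\|^p_{p,w}\gtrsim n^{-1+a}$. Hence $(a+b)/p\le1/q$.

As $\epsilon\to0$, these three inequalities give
$$\alpha+\beta=\max\Big\{0,\ \frac12-\frac1{p_+},\ \frac1{p_-}-\frac12,\ \frac1{p_-}-\frac1{p_+}\Big\}\le\frac1q .$$
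In particular $|\frac1p-\frac12|\le\frac1q$. The class contains $w=1$, so equality is excluded by Theorem C$(ii)$, whose proof below is independent of this section.
\end{proof}

\begin{proof}[\bf Proof of Theorem C$(i)$]
By openness, the hypothesis on $w$ still holds with $p$ replaced by any $t$ close to $p$. If $t<2$, then $w\in A_1\cap RH_{(2/t)'}$, and hence $w^{1-t'}\in A_{t'/2}$. If $t>2$, then $w\in A_{t/2}\cap RH_\infty$, and hence $w^{1-t'}\in A_1$. In both cases Theorem D and Lemma \ref{max}$(ii)$, $(iii)$ give
$$\|T_m\|_{L^t(w)}\lesssim n^{|1/t-1/2|}\qquad(m\in\cE_n).$$

We finish with Bourgain's interpolation argument \cite{Bo}. Write $T_m=\sum_kT_k$ according to Lemma \ref{dec}. Then $\|T_k\|_{L^t(w)}\lesssim2^{\pm k(1/t-1/p)}$, with the plus sign if $p<2$ and the minus sign if $p>2$. Fix $t_0<p<t_1$ close to $p$. Given $\lambda>0$, let $U_0$ be the sum of the $T_k$ with $2^{\pm k}\le\lambda^{-p}$, and let $U_1$ be the sum of the others. Summing geometric series, we get $\|U_j\|_{L^{t_j}(w)}\lesssim\lambda^{1-p/t_j}$ for $j=0,1$. If $F$ is bounded and $|f|\le\one_F$, Chebyshev's inequality yields
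$$w(\{|T_mf|>\lambda\})\lesssim\lambda^{-p}w(F).$$
Since $p>1$, this implies the bound from $L^{p,1}(w)$ to $L^{p,\infty}(w)$.
\end{proof}

\section{Proof of Theorem C$(ii)$ and $(iii)$}

Let $1\le p<2$ and $\frac1q=\frac1p-\frac12$. We use the Rudin--Shapiro sequence $\rho(y)=(-1)^{b(y)}$, $y\geq0$, where $b(y)$ counts the pairs of adjacent ones in the binary expansion of $y$. It satisfies $|\sum_{0\le y<2^l}\rho(y)e(y\xi)|\le2^{(l+1)/2}$; see \cite{Ru}. From the definition,
\begin{equation}\label{RS}
\rho(j+y)=\rho(j)\rho(y)\qquad\text{if }2^{k+1}\mid j\text{ and }0\le y<2^k .
\end{equation}
For an integer $d\ge1$, chosen below, define sequences on $\Z$ by
$$\kappa_l:=2^{-l/p}\rho\,\one_{[0,2^l)},\qquad\kappa:=\sum_{l\in\{d,2d,3d,\dots\}}\kappa_l .$$
Then $\|\widehat{\kappa_l}\|_\infty\le\sqrt2\,2^{-l/q}$, and $\|\widehat{\kappa_l}{}'\|_\infty\lesssim2^{l(1-1/q)}$ by Bernstein's inequality. So the periodic function $\widehat\kappa$ is H\"older continuous of order $1/q$.

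Take nonzero $\varphi,\chi\in C_c^\infty(-\frac14,\frac14)$ with $\int\chi=0$, and put $m:=\widehat\varphi\,\widehat\kappa$. This symbol is H\"older continuous of order $1/q$. Its norms in $V_q([j,j+1])$ are summable over $j\in\Z$, so $m\in V_q(\R)$. For a finitely supported sequence $a$ and $f:=\sum_ja(j)\chi(\cdot-j)$ we have
$$T_mf=\sum_j(\kappa*a)(j)\,(\varphi*\chi)(\cdot-j).$$
The summands have disjoint supports, $\varphi*\chi\ne0$, and $\|f\|_{H^1}\lesssim\|a\|_{\ell^1}$. It therefore suffices to disprove the corresponding bounds for $a\mapsto\kappa*a$ on sequence spaces.

Let $\cK$ be a set of $K$ positive multiples of $d$, and let $L:=2^{1+\max\cK}$. Put
$$a:=\sum_{k\in\cK}a_k,\qquad a_k:=2^{k/p}\rho\,\one_{[0,L)\cap2^{k+1}\Z}.$$
We regard $x\in[0,L)\cap\Z$ as a uniformly distributed random integer, so that its binary digits are independent. Let $y_k(x)$ be the remainder of $x$ modulo $2^{k+1}$. For $l\le k$, \eqref{RS} gives
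$$\kappa_l*a_k(x)=2^{(k-l)/p}\rho(x)\,\one\{y_k(x)<2^l\}.$$
All these terms have the sign of $\rho(x)$. Thus $\kappa*a=\rho X+Z$ on $[0,L)$, where
$$X:=\sum_{k\in\cK}\sum_{l\le k}2^{(k-l)/p}\,\one\{y_k<2^l\},\qquad Z:=\sum_{k\in\cK}\sum_{l>k}\kappa_l*a_k,$$
and $l$ runs over positive multiples of $d$. Since $\|a_k\|_2=2^{k/q}(L/2)^{1/2}$, Plancherel's theorem gives
\begin{equation}\label{Z}
(\mathbb E|Z|^2)^{1/2}\le K/(2^{d/q}-1).
\end{equation}

\begin{proof}[\bf Proof of Theorem C$(ii)$]
Let $1<p<2$, and choose $d$ with $2^{d/q}\ge9$. Since $|\kappa(y)|\gtrsim y^{-1/p}$ for $y\ge1$, we have $\kappa\notin\ell^{p,s}$ for $s<\infty$. So boundedness forces $s=\infty$.

Now take $\cK=\{d,2d,\dots,Kd\}$. The terms with $l=k$ show that $X$ is at least the number of $k\in\cK$ for which the $k$-th binary digit of $x$ vanishes. So $X\ge K/2$ with probability at least $\frac12$. By \eqref{Z}, $|Z|>K/4$ with probability at most $\frac14$. Hence $\|\kappa*a\|_{p,\infty}\gtrsim KL^{1/p}$.

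On the other hand, $a$ is supported in $[0,L)$, and $|a(j)|\lesssim2^{k/p}$, where $k$ is the largest element of $\cK$ with $2^{k+1}\mid j$. Its decreasing rearrangement therefore satisfies $a^*(t)\lesssim(L/t)^{1/p}$ for $1\le t\le L$. Consequently
$$\|a\|_{p,r}\lesssim L^{1/p}(\log L)^{1/r}\lesssim L^{1/p}K^{1/r}.$$
Letting $K\to\infty$, we see that boundedness forces $r=1$.

Finally, a bound $T_m:L^{p',r}\to L^{p',s}$ implies $T_m:L^{p,s'}\to L^{p,r'}$ by duality and reflection. So again $r=1$ and $s=\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem C$(iii)$]
Let $p=1$, $q=2$ and $d=1$. For a large integer $t$ take $K:=2^t$ and $\cK:=\{t,2t,\dots,Kt\}$. Then $\|a\|_1=KL/2$, and
$$X\ge\sum_{k\in\cK}Y_k,\qquad Y_k:=\sum_{s=0}^{t-1}2^s\,\one\{y_k<2^{k-s}\}.$$
The event $y_k<2^{k-s}$ means that the digits of $x$ in positions $k-s,\dots,k$ vanish. So the variables $Y_k$, $k\in\cK$, are independent, with $\mathbb EY_k=t/2$ and $0\le Y_k<K$. Their sum has mean $Kt/2$ and variance at most $K^2t/2$. By Chebyshev's inequality and \eqref{Z},
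$$\mathbb P(X<Kt/4)\le8/t,\qquad\mathbb P(|Z|>Kt/8)\lesssim t^{-2}.$$
For large $t$ it follows that $|\kappa*a|\ge Kt/8$ at $L/2$ or more points. Hence $\|\kappa*a\|_{1,\infty}\gtrsim t\,\|a\|_1$, and $t$ is arbitrary.
\end{proof}

\section{Two weights with different critical exponents}

The last result shows that the arithmetic information contained in $\theta_p(w)$ is needed in Theorem A.

\begin{proposition}
For every odd prime $\ell$ there are weights $w_0,w_1\in A_1$, equal to $1$ outside $[0,1]$ and equimeasurable on $[0,1]$, such that
$$s_{w_0}=s_{w_1}=1+\frac{\log5}{\log\ell},\qquad\theta_2(w_0)\le\frac38,\qquad\theta_2(w_1)\ge\frac12-\frac{\log15}{2\log\ell}.$$
\end{proposition}

\begin{proof}
Let $L:=5\ell^2$, and let $D\subset\{1,\dots,2\ell^2\}$ have $\ell$ elements. Let $E_k$ be the set of $x\in[0,1)$ whose first $k$ digits in base $L$ lie in $D$, so that $|E_k|=(5\ell)^{-k}$. Put $w:=\ell^k$ on $E_k\setminus E_{k+1}$ for $k\geq0$, and $w:=1$ elsewhere. The distribution of $w$ does not depend on $D$.

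On an $L$-adic interval $R$ with $|R|\le1$, the function $w/\inf_Rw$ is either $1$ or a rescaled copy of $w|_{[0,1]}$. Since $0,L-1\notin D$, the infima of $w$ over two adjacent such intervals of equal length differ by a factor of at most $\ell$. An interval $Q$ with $|Q|\le1$ is covered by two of them, of length comparable to $|Q|$. For $|Q|>1$ we use instead $1\le w\le1+w\one_{[0,1]}$. It follows that, whenever $w^s$ is integrable on $[0,1]$,
$$\langle w^s\rangle_Q^{1/s}\lesssim\inf_Qw\qquad\text{for all }Q.$$
Integrability holds exactly when $\ell^s<5\ell$. So $w\in A_1$, and $s_w$ has the stated value.

For $w_0$ take the Erd\H os--Tur\'an set $D:=\{1+2\ell j+(j^2\bmod\ell):0\le j<\ell\}$; see \cite{ET}. Every integer has at most two ordered representations as a sum of two of its elements, and all such sums are less than $L$. Hence $\|\one_{E_k}*\one_{E_k}\|_\infty\le(2/L)^k$. The norm $\|v\|_*:=\|\widehat v\|_4=\|v*v\|_2^{1/2}$ is monotone on nonnegative functions, and
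$$\|\one_{E_k}\|_*^4\le(2/L)^k|E_k|^2=10^k(5\ell)^{-4k}.$$
Therefore $\|w_0\one_{[0,1]}\|_*\le\sum_k(10^{1/4}/5)^k<\infty$. The covering argument above now gives $\|w_0\one_Q\|_*\lesssim|Q|^{3/4}\inf_Qw_0$ for all $Q$.

Let $v:=w_0\one_Q$ and $c_k:=|Q|^{-1}\widehat v(k/|Q|)$. Parseval's identity for the $|Q|$-periodization of $v*v$ gives $\|c\|_{\ell^4}^4\le2|Q|^{-3}\|v\|_*^4$, so $\|c\|_{\ell^4}\lesssim\langle w_0\rangle_Q$. For a single polynomial $P\in\cP_n(Q)$ with spectrum $\Lambda$, Schur's test yields
$$\langle|P|^2w_0\rangle_Q=\sum_{j,k\in\Lambda}a_j\overline{a_k}\,c_{k-j}\le n^{3/4}\|c\|_{\ell^4}\lesssim n^{3/4}\langle w_0\rangle_Q .$$
Thus $\theta_2(w_0)\le3/8$.

For $w_1$ take $D:=\{1,\dots,\ell\}$, and let
$$P(x):=\prod_{j=0}^{k-1}\Big(\ell^{-1/2}\sum_{u=0}^{\ell-1}e(uL^jx)\Big)\in\cP_{\ell^k}([0,1]).$$
If $x\in E_k$ and $j<k$, the fractional part of $L^jx$ is at most $1/(2\ell)$. So $|P|^2\ge(\ell/3)^k$ on $E_k$. Since $w_1(E_k)\ge5^{-k}$, we get $N_2(w_1;\ell^k)^2\gtrsim(\ell/15)^k$, which is the last assertion.
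\end{proof}

\end{document}
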